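\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\Sq}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sT}{\mathsf T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\hp}{\widehat\psi}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
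\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Global strong solutions for a polymeric fluid in creeping flow]{Existence of global strong solutions to the three-dimensional FENE polymeric fluid in creeping flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global-in-time strong solutions to the finitely extensible nonlinear elastic (FENE) dumbbell and bead-spring chain models in three-dimensional creeping flow. The fluid is described by the periodic Stokes--Fokker--Planck equations with centre-of-mass diffusion and the full drag term. The data, the force, the polymer concentration and the Weissenberg number are arbitrarily large.

The main step is a mean value inequality in time for the dissipation. It bounds the velocity gradient and the elastic stress in $L^2$ pointwise in time, uniformly in the centre-of-mass diffusion coefficient. Its proof combines a Moreau--Yosida regularisation of the entropy in a Wasserstein metric with a Meyers estimate. Our solution agrees with a classical one for as long as the latter exists; uniqueness in general remains open.
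\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A flow stretches dissolved polymer molecules, and the stretched molecules act back on the flow. This feedback can make the motion chaotic even when inertia is negligible \cite{GS}. Whether it is compatible with regularity for large data is a basic question for the kinetic models of polymeric fluids.

For the FENE model with centre-of-mass diffusion, Breit and Mensah \cite{BM2} constructed a local strong solution in three dimensions, even in the presence of an elastic shell. Their solution is global only in two dimensions and for the co-rotational model, in which the flow turns the molecules but does not stretch them. We ask for global strong solutions in three dimensions with stretching.

If inertia is kept, the system contains the Navier--Stokes equations. For these, blow-up under a smooth force was recently announced by OpenAI, see \cite{LR}. The natural setting for an unconditional result is therefore creeping flow, where the polymers are the only source of nonlinearity. We answer the question in this setting.

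\subsection{The model}
The solvent fills the torus $\T$. A polymer is a chain of $N\ge1$ springs with elongation vectors $q=(q_1,\dots,q_N)\in\mathcal B^N$, where $\mathcal B\subset\R^3$ is the open ball of radius $\sqrt b$ about the origin. The Warner potential \cite{War} and its Maxwellian are
\[
U(q)=-\frac b2\sum_{i=1}^N\log\Big(1-\frac{|q_i|^2}{b}\Big),\qquad M=\frac{e^{-U}}{\int_{\mathcal B^N}e^{-U}\dd q},\qquad b>2.
\]
For a $3\times3$ matrix $B$ we put $Bq=(Bq_1,\dots,Bq_N)$, and we write $\zeta\otimes q=\sum_i\zeta_i\otimes q_i$ and $(\nabla u)_{kl}=\partial_lu_k$. The unknowns are the velocity $u(t,x)$ and the pressure $\pi(t,x)$, both of mean zero, and the polymer density $\psi(t,x,q)\ge0$. With $\hp=\psi/M$ they satisfy
\begin{align}
-\mu\Delta u+\nabla\pi&=g+\Div\Sq(\psi),\qquad \Div u=0,\label{stokes}\\
\partial_t\psi+u\cdot\nabla_x\psi+\Div_q\big((\nabla u)q\,\psi\big)&=\eps\Delta_x\psi+\kappa\sum_{i,j=1}^Na_{ij}\Div_{q_i}\big(M\nabla_{q_j}\hp\big),\label{fp}
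\end{align}
with no flux through the boundary of $\mathcal B^N$ and $\psi(0)=\psi_0$. Here
\[
\Sq(\psi)=\int_{\mathcal B^N}\psi\,\nabla_qU\otimes q\dd q
\]
is the elastic stress, $g$ is a given force and $\mu,\eps,\kappa>0$. The Weissenberg number is proportional to $1/\kappa$. The matrix $(a_{ij})$ is symmetric and positive definite, for instance the Rouse matrix. For $N=1$ and $a_{11}=1$ this is the dumbbell fluid of \cite{BM2} without inertia.

\subsection{Bibliographical overview}
Global weak solutions to the FENE models were constructed by Barrett and S\"uli \cite{BS} for $\eps>0$ and by Masmoudi \cite{Mas13} for $\eps=0$. An elastic shell is included in \cite{BM1}. These works rely on the entropy inequality, see also \cite{JLLO}, which controls the stress and the velocity gradient only after integration in time.

Strong solutions exist for short times or for small data, see \cite{ZZ,Mas08,BM2}. For large data they are global in the two-dimensional co-rotational model \cite{LZZ,Mas08,BM2}. With stretching and centre-of-mass diffusion, planar results are available for the Oldroyd-B system \cite{CK} and for kinetic models with infinitely extensible springs \cite{La}. The recent result \cite{WZZ} on creeping Oldroyd-B flow is also two-dimensional.

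The closest results in three dimensions are those of Constantin \cite{Con} and of Otto and Tzavaras \cite{OT}, who proved global regularity for rigid rods in creeping flow. There the stress is bounded a priori by the concentration. In the FENE model it is unbounded, and in a strong flow it is of the same order as the viscous stress. We are not aware of an earlier large-data result on strong solutions for a three-dimensional kinetic model with extensible molecules and the full drag term.

\subsection{Main result and novelties}
Theorem \ref{thm:main} states that \eqref{stokes}--\eqref{fp} has a global strong solution for data of any size. To describe the difficulty, let $\cD$ be the dissipation, which is essentially the sum of $\|\nabla u\|_{L^2}^2$ and the Fisher information in $q$. The entropy inequality bounds $\int\cD\dd t$, and differentiating gives $\cD'\le C_\eps\cD^3$. The enstrophy of a three-dimensional Navier--Stokes flow obeys the same two estimates, and they do not prevent blow-up. We prove the additional inequality
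\begin{equation}\label{intro:mean}
\cD(t)\le\frac Ch\int_{t-h}^t\cD(r)\dd r
\end{equation}
for all small $h$, with $C$ independent of $\eps$.

If the molecules were neither transported nor turned, the system would behave like the gradient flow of a convex functional, and $\cD$ would decrease \cite{Bre}. Transport and turning change the underlying metric. This produces terms which are cubic in $\nabla u$ and cannot be controlled by $\cD$. We therefore replace $\cD$ by the entropy gained in one implicit step of length $\ell$ for the coupled system, divided by $\ell$. Three properties of this quantity drive the proof.
\begin{itemize}
\item It is convex in $\psi$ and, apart from the force, invariant under translations. Hence it is compatible with centre-of-mass diffusion.
\item A molecule moves only a bounded distance in the implicit step, because the springs are finitely extensible. Together with a Meyers estimate, this turns the cubic terms into quadratic ones carrying a factor $\ell^\alpha$.
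\item It is at most $\cD$, and on average in time at least $\cD$, up to factors close to $1$. These factors have a finite product over the dyadic time scales.
\end{itemize}
The implicit step is modelled on the scheme of Jordan, Kinderlehrer and Otto \cite{JKO}. Its convexity properties come from \cite{McC,AGS}, see also \cite{CC}. Convexity of the squared slope of the entropy under mixing of measures was used for a different purpose by Gigli \cite{Gig}. The higher integrability argument is that of Meyers \cite{Mey} and Gr\"oger \cite{Gro}, and Section \ref{sec:higher} uses the calculus of Bakry and \'Emery \cite{BE}. What is new is the coupled functional and the inequality \eqref{intro:mean}.

\section{Preliminaries and main results}
The norm of $L^p(\T)$ is $\|\cdot\|_p$, and $\ip\cdot\cdot$ is the scalar product of $L^2(\T)$. The scalar product and norm of $L^2(\psi\dd q\dd x)$ are $(\cdot,\cdot)_\psi$ and $\|\cdot\|_\psi$. A subscript $M$ on a function space indicates the weight $M$. The concentration, the entropy and the Fisher informations are
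\begin{gather*}
\rho=\int\psi\dd q,\qquad\cH=\iint M\big(\hp\log\hp-\hp+1\big)\dd q\dd x,\\
\cI_q=4\iint M\big|\nabla_q\hp^{1/2}\big|^2\dd q\dd x,\qquad\cI_x=4\iint M\big|\nabla_x\hp^{1/2}\big|^2\dd q\dd x.
\end{gather*}
We assume that $\psi_0\geq0$ has finite entropy $\cH_0$, that $g$ has mean zero, and that
\begin{equation}\label{data}
\|\rho_0\|_\infty+\|g\|_{L^\infty(0,\infty;W^{1,2})}+\|\partial_tg\|_{L^\infty(0,\infty;W^{-1,2})}\le R
\end{equation}
for some finite $R$. The constants $c,C>0$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $b$, $N$, $(a_{ij})$, $\mu$, $\kappa$, $R$ and an upper bound for $\eps$. We write $C_\eps$ if they may depend on $\eps$ itself.

\begin{definition}[Weak solution]
A pair $(u,\psi)$ with $\psi\geq0$ is a \emph{weak solution} on $(0,T)$ provided that:
\begin{itemize}
\item[(a)] $\rho$ and $\cH$ are bounded, $\cI_q+\cI_x\in L^1(0,T)$, $u\in L^2(0,T;W^{1,2})$ and $\Sq(\psi)\in L^2(0,T;L^2)$;
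\item[(b)] \eqref{stokes} holds in distributions for some $\pi$;
\item[(c)] for all $\varphi\in C^1([0,T]\times\T\times\overline{\mathcal B}{}^N)$ and a.a.\ $t$,
\begin{align*}
\iint\big(\psi(t)\varphi(t)-\psi_0\varphi(0)\big)&=\int_0^t\!\!\iint\big(\psi\,\partial_t\varphi+(\psi u-\eps\nabla_x\psi)\cdot\nabla_x\varphi\big)\\
&\quad+\int_0^t\!\!\iint\Big(\psi(\nabla u)q\cdot\nabla_q\varphi-\kappa\sum_{i,j}a_{ij}M\nabla_{q_j}\hp\cdot\nabla_{q_i}\varphi\Big).
\end{align*}
\end{itemize}
\end{definition}

\begin{definition}[Strong solution]\label{def:strong}
A weak solution is \emph{strong} on an interval $I$ provided that
\begin{gather*}
u\in L^\infty(I;W^{1,2}(\T))\cap L^2(I;W^{2,2}(\T)),\qquad \Sq(\psi),\,\pi\in L^\infty(I;L^2(\T))\cap L^2(I;W^{1,4/3}(\T)),\\
\hp^{1/2}\in L^\infty\big(I;W^{1,2}_M(\T\times\mathcal B^N)\big)\cap L^2\big(I;W^{2,2}_{\rm loc}(\T\times\mathcal B^N)\big),\qquad\partial_t\hp\in L^1\big(I;L^1_{\rm loc}(\T\times\mathcal B^N)\big),
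\end{gather*}
and \eqref{stokes}--\eqref{fp} hold almost everywhere.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(\psi_0,g)$ be as above. There is a pair $(u,\psi)$ which is a weak solution on every interval $(0,T)$ and has the following properties.
\begin{itemize}
\item[(a)] For a.a.\ $t>0$, with constants that remain bounded as $\eps\to0$,
\begin{equation}\label{main}
\|u(t)\|_{W^{1,2}}^2+\|\Sq(\psi(t))\|_2^2+\cI_q(t)\le C\,\frac{1+e^{-ct}\cH_0}{\min\{1,t\}}.
\end{equation}
\item[(b)] The solution is strong on $(t_0,T)$ for all $0<t_0<T<\infty$. The norms of Definition \ref{def:strong} on $(t,t+1)$ are bounded uniformly in $t\ge t_0$.
\item[(c)] If $\hp_0^{1/2}\in W^{1,2}_M(\T\times\mathcal B^N)$, then (b) holds with $t_0=0$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:unique}
Let $(\overline u,\overline\psi)$ be a weak solution on $(0,T)$ with the same data, and suppose that $\log(\overline\psi/M)\in C^1([0,T]\times\T\times\overline{\mathcal B}{}^N)$. Then it coincides on $(0,T)$ with the solution of Theorem \ref{thm:main}.
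\end{proposition}

\begin{remark}
By \eqref{main}, the velocity, the stress and the Fisher information $\cI_q$ eventually obey a bound which is independent of $\cH_0$ and of $\eps$. This matters because $\eps$ is very small in applications. By Proposition \ref{prop:unique}, the bounds of Theorem \ref{thm:main} are also a priori estimates for classical solutions.
\end{remark}

\begin{remark}
We do not prove that $\nabla u$ is bounded, nor that solutions are unique within the class of Definition \ref{def:strong}. Translation invariance is used in Lemma \ref{lem:evolution} and in Section \ref{sec:higher}. Rigid walls and the shell of \cite{BM2} are therefore not covered.
\end{remark}

Let us normalise the system. Rescaling $t$ and $u$ by $\kappa$ and dividing $\psi$, $\pi$ and $g$ by $2\mu\kappa$, we may assume that $\kappa=1$ and $\mu=\frac12$. Next we substitute $\sum_j(a^{-1/2})_{ij}q_j$ for $q_i$. This preserves the form of the drag term and of $\Sq$, and it turns $(a_{ij})$ into the identity. The configuration space becomes a bounded convex domain $\cC\subset\R^{3N}$. Both $\cC$ and $U$ are invariant under $q\mapsto Oq$ for $O\in SO(3)$.

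In the original variables, with $\delta_i=1-|q_i|^2/b$,
\[
\nabla_{q_i}U=\frac{q_i}{\delta_i},\qquad\nabla^2_{q_i}U=\frac{\mathbb I}{\delta_i}+\frac2b\nabla_{q_i}U\otimes\nabla_{q_i}U.
\]
Let $V$ be the vector field which equals $\nabla_qU$ in the original variables. Since $b>2$, we obtain in the new variables
\begin{gather}
\zeta\cdot\nabla^2U\zeta\gtrsim|\zeta|^2+(\nabla U\cdot\zeta)^2,\qquad U\lesssim\log(1/r)\ \text{ on }(1-r)\overline\cC\ \text{ for }0<r\le\tfrac12,\label{U1}\\
|V|^2\sim V\cdot\nabla U\sim|\nabla U|^2,\qquad V\cdot\nabla U-\Div V\ge c|\nabla U|^2-C.\label{U2}
\end{gather}

Let $D(u)$ be the symmetric gradient. In the space of symmetric matrix fields, let $P$ be the $L^2$-orthogonal projection onto $\{D(w):w\in W^{1,2}(\T),\ \Div w=0\}$. It is a Fourier multiplier which is bounded on $L^p$ for $1<p<\infty$. Equation \eqref{stokes} is equivalent to
\begin{equation}\label{stokesP}
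D(u)=E_g-P\Sq(\psi),
\end{equation}
where $E_g$ is the symmetric gradient of the Stokes flow driven by $g$ alone. By \eqref{data}, $\|E_g\|_{W^{2,2}}+\|\partial_tE_g\|_2\lesssim1$.

Finally, we recall two facts on optimal transport. Let $W_2$ be the quadratic Wasserstein distance between measures of equal mass, and put $\Ent(m)=\int m\log(m/M)\dd q$.
\begin{itemize}
\item[(T1)] Let $m$ and $\phi$ be compactly supported densities of equal mass. The optimal plan from $m$ to $\phi$ is unique. It is induced by the gradient of a convex function, and this map is injective outside an $m$-null set (Brenier's theorem, see \cite[Section 6.2]{AGS}).
\item[(T2)] Let $\sT_0,\sT_1$ be such maps from one density $m$ to two densities of finite entropy with compact support in $\cC$. Then $\lambda\mapsto\Ent\big(((1-\lambda)\sT_0+\lambda\sT_1)_\#m\big)$ is convex on $[0,1]$, see \cite[Propositions 9.3.2 and 9.3.9]{AGS}.
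\end{itemize}

\section{Solving the regularised problem}\label{sec:reg}
We smooth the Stokes operator and confine the chains to $\cC_n=\{U<n\}$, $n\in\mathbb N$. This set is smooth, convex and rotation invariant. We denote its outer normal by $\mathbf n$.

Fix an even $\chi\in C_c^\infty(\R^3;[0,1])$ which equals $1$ near the origin, and let $J$ be the Fourier multiplier $\chi(k/n)$. It is bounded on every $L^p$, uniformly in $n$. We put $K=JPJ$, so that $0\le K\le1$ on $L^2$. Let $\cV_n$ be the finite-dimensional space of fields in the range of $P$ with frequencies in $n\operatorname{supp}\chi$. Mollifying $JE_g$ in time gives smooth fields $F(t)\in\cV_n$ which converge to $E_g$ in $L^2_{\rm loc}([0,\infty);L^2)$. With $E=JF$ we have
\begin{equation}\label{force}
\|F\|_{W^{2,2}}+\|\partial_tF\|_2+\|E\|_{W^{2,2}}+\|\partial_tE\|_2\lesssim1.
\end{equation}
Writing
\[
s=\nabla_q\log\hp,\qquad z=\nabla_x\log\hp,\qquad v=(\nabla u)q-s,\qquad\tau=\int_{\cC_n}\psi\,s\otimes q\dd q,
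\]
we seek a solenoidal $u$ of mean zero and a density $\psi$ on $\T\times\cC_n$ such that
\begin{equation}\label{reg}
\partial_t\psi+u\cdot\nabla_x\psi+\Div_q(\psi v)=\eps\Delta_x\psi,\qquad v\cdot\mathbf n=0\ \text{ on }\partial\cC_n,\qquad D(u)=E-K\tau.
\end{equation}

For the initial value of $\hp$, we mollify $\hp_0$ in $(x,q)$ and add $1/n$. The mollification radius tends to zero. It is so small that $M$ changes at most by a factor $1+1/n$ over this distance from any point of $\cC_n$. By Jensen's inequality the initial concentration is $O(1)$, and the initial values of $\cH$, $\cI_q$ and $\cI_x$ exceed those of $\psi_0$ at most by $o(1)$ as $n\to\infty$.

Until Section \ref{sec:limit}, all integrals in $q$ are over $\cC_n$, and constants do not depend on $n$ unless we say so. We split $\nabla u=D+\Omega$ into its symmetric and skew parts. If $\Omega$ is skew, then $M\Omega q$ is solenoidal in $q$ and tangent to $\partial\cC_n$. Hence $\int\psi\,s\cdot\Omega q\dd q=0$, so that $\tau$ is symmetric.

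\begin{lemma}\label{lem:reg}
Problem \eqref{reg} has a global solution with $\hp\in C([0,\infty);W^{1,2})$. It is smooth up to the boundary for $t>0$, and $\hp$ has a positive lower bound on bounded time intervals. Moreover, $\rho\lesssim1$ and
\begin{equation}\label{entropy}
\cH(t)+\int_t^{t+1}(\cI_q+\eps\cI_x)\dd r\lesssim1+e^{-ct}\cH_0.
\end{equation}
\end{lemma}

\begin{proof}
We begin with the estimates. The concentration solves $\partial_t\rho+u\cdot\nabla\rho=\eps\Delta\rho$, so it is bounded by its initial maximum. In particular $\|\tau\|_2^2\lesssim\cI_q$. Testing with $\log\hp$ gives
\begin{equation}\label{entropyid}
\cH'+\cI_q+\eps\cI_x=\ip\tau D=-\|PJ\tau\|_2^2+\ip\tau E\le\tfrac12\cI_q+C.
\end{equation}
As $U$ is uniformly convex and $\cC_n$ is convex, the logarithmic Sobolev inequality \cite{BE} holds for each $x$ and gives $\cH\lesssim\cI_q+1$. This proves \eqref{entropy}.

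For existence we fix $n$ and let constants depend on it. The velocity is a given smooth field plus a linear combination of finitely many trigonometric fields. Its coefficients are linear functionals of $\hp$. By integration by parts and the trace theorem they are bounded on $H=W^{3/5,2}(\T\times\cC_n)$. The form
\[
(\hp,\varphi)\mapsto\iint M\hp\big(u\cdot\nabla_x\varphi+(\nabla u)q\cdot\nabla_q\varphi\big)
\]
is bounded on $H\times H$. The Neumann semigroup of the diffusion maps $H^*$ into $H$ with norm $O(t^{-3/5})$ for small $t$. So the weak form of \eqref{reg} is a semilinear parabolic equation with a quadratic nonlinearity from $H$ to $H^*$.

By \cite[Chapter 3]{Hen} it has a local solution, which continues while $\|\hp\|_H$ is bounded and is a smooth $H$-valued function of $t>0$. Duhamel's formula gives continuity in $W^{1,2}$ up to $t=0$. Elliptic regularity for the Robin problem, applied to all time derivatives, gives smoothness for $t>0$. The function $e^{-\lambda U-\lambda't}$ is a subsolution if we choose first $\lambda$ and then $\lambda'$ large. This yields the lower bound.

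Suppose that the solution exists on $[0,T)$ with $T<\infty$. By \eqref{entropyid} the coefficients of $u$ belong to $L^2(0,T)$. Testing with $\hp$ shows that $\hp\in L^\infty(L^2)\cap L^2(W^{1,2})\subset L^{10/3}(H)$. The coefficients therefore belong to $L^{10/3}(0,T)$. Since $t^{-3/5}\in L^{10/7}(0,T)$, Duhamel's formula, H\"older's inequality and Gr\"onwall's lemma bound $\|\hp\|_H$. Hence the solution is global.
\end{proof}

We also need a commutator estimate for $K$.

\begin{lemma}\label{lem:comm}
If $u$ is smooth and solenoidal and $\sigma\in L^4(\T)$ is a symmetric matrix field, then
\[
|\ip\sigma{u\cdot\nabla K\sigma}|\lesssim\|\nabla u\|_2\|\sigma\|_4^2.
\]
\end{lemma}

\begin{proof}
Write $G=PJ\sigma=D(w)$ with $\Div w=0$. Korn's inequality gives $\|\nabla w\|_4\lesssim\|\sigma\|_4$. Let $k_n$ be the kernel of $J$ on $\R^3$. As in \cite{DL},
\[
\big(u\cdot\nabla JG-J(u\cdot\nabla G)\big)(x)=\int_{\R^3}\nabla k_n(y)\cdot\big(u(x)-u(x-y)\big)G(x-y)\dd y.
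\]
This is $O(\|\nabla u\|_2\|G\|_4)$ in $L^{4/3}$, because $\int|y||\nabla k_n|\dd y\lesssim1$.

It remains to bound $\ip{J\sigma}{u\cdot\nabla G}$. Since $\ip G{u\cdot\nabla G}=0$, this equals $\ip{(1-P)J\sigma}{u\cdot\nabla G}$. Now $u\cdot\nabla G=D(u\cdot\nabla w)-\operatorname{sym}(\nabla w\nabla u)$, and $u\cdot\nabla w$ differs from $\nabla\Delta^{-1}\operatorname{tr}(\nabla u\nabla w)$ by a solenoidal field. Hence
\[
(1-P)(u\cdot\nabla G)=(1-P)\big(\nabla^2\Delta^{-1}\operatorname{tr}(\nabla u\nabla w)-\operatorname{sym}(\nabla w\nabla u)\big),
\]
which is $O(\|\nabla u\|_2\|\nabla w\|_4)$ in $L^{4/3}$.
\end{proof}

\section{The mean value inequality for the dissipation}
Let $(u,\psi)$ be the solution from Lemma \ref{lem:reg}. For a vector field $\zeta(x,q)\in\R^{3N}$ we put $\tau[\zeta]=\operatorname{sym}\int\psi\,\zeta\otimes q\dd q$. Thus $\tau=\tau[s]$ and $\|\tau[\zeta]\|_2\lesssim\|\zeta\|_\psi$. We define
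\[
\cQ_0(\zeta)=\|\zeta\|_\psi^2+\ip{\tau[\zeta]}{K\tau[\zeta]},\qquad\cQ(\zeta)=\cQ_0(\zeta)-2\ip{\tau[\zeta]}E+C_0.
\]
The constant $C_0\lesssim1$ is chosen so that $\cQ(\zeta)\ge\frac12\|\zeta\|_\psi^2+1$ and $C_0\ge\|F\|_2^2$. The \emph{dissipation} is $\cD=\cQ(s)$. It satisfies
\begin{equation}\label{Dequiv}
\cD\sim\cI_q+1,\qquad\|u\|_{W^{1,2}}^2+\|\tau\|_2^2+\|v\|_\psi^2\lesssim\cD.
\end{equation}
The goal of this section is the following.

\begin{proposition}\label{prop:mean}
There is $h_0\in(0,1)$ with $h_0\gtrsim1$ such that
\[
\cD(t)\le\frac Ch\int_{t-h}^t\cD(r)\dd r\qquad\text{whenever }0<h<\min\{t,h_0\}.
\]
\end{proposition}

\subsection{The implicit step for the solute}
We first work at a fixed position $x$. Let $m$ be a smooth positive density on $\overline\cC_n$ of mass $\rho\lesssim1$, and let $s=\nabla\log(m/M)$. Let $0<\ell\le\frac14$, let $B$ be symmetric with $\ell|B|\le\frac12$, and put $A=\mathbb I+\ell B$. We define
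\begin{equation}\label{j}
j(m,B)=\Ent(m)-\min_\phi\Big(\Ent(\phi)+\frac1{2\ell}W_2^2(A_\#m,\phi)\Big),
\end{equation}
where $\phi$ ranges over the densities on $\overline\cC_n$ of mass $\rho$.

The minimiser $\phi$ exists by lower semicontinuity and is unique by strict convexity. By (T1), the optimal coupling of $m$ and $\phi$ for the cost $|Aq-q'|^2$ is given by an essentially injective map $\sT=\nabla\Phi\circ A$ with $\Phi$ convex. Uniqueness implies that $j$ and this coupling depend continuously on $(m,B)$. In particular, $\sT$ can be chosen measurable in any parameter on which $(m,B)$ depends continuously. We set
\[
\xi=\frac{Aq-\sT}{\ell},\qquad\text{so that}\qquad q-\sT=\ell(\xi-Bq).
\]

\begin{lemma}\label{lem:step}
With $(\cdot,\cdot)_m$ the scalar product of $L^2(m)$, the following holds.
\begin{itemize}
\item[(a)] $(\xi,\xi-Bq)_m\le\ell^{-1}\big(\Ent(m)-\Ent(\phi)\big)\le(s,\xi-Bq)_m$.
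\item[(b)] $(\xi,\Omega q)_m=-\ell(\xi,\Omega Bq)_m$ for every skew matrix $\Omega$.
\item[(c)] There is a field $\xi^\flat$ with $|\xi^\flat|\le|Bq|$, $\xi^\flat\cdot Bq\ge0$ and $\|\xi-\xi^\flat\|_m\lesssim\ell^{-5/8}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\sT_\lambda=(1-\lambda)q+\lambda\sT$ and $m_\lambda=(\sT_\lambda)_\#m$. The map $A^{-1}$ is the gradient of a convex function. So (T2), with base $A_\#m$, shows that $\lambda\mapsto\Ent(m_\lambda)$ is convex. By minimality,
\[
\Ent(\phi)+\frac{\|Aq-\sT\|_m^2}{2\ell}\le(1-\lambda)\Ent(m)+\lambda\Ent(\phi)+\frac{\|Aq-\sT_\lambda\|_m^2}{2\ell}.
\]
Dividing by $1-\lambda$ and letting $\lambda\to1$ gives $\Ent(m)-\Ent(\phi)\ge(\xi,q-\sT)_m$. This is the first inequality.

For the second, $\int m_\lambda\log(m_\lambda/m)\ge0$ implies $\Ent(m_\lambda)\ge\int m\,\log(m/M)\circ\sT_\lambda$, with equality at $\lambda=0$. Therefore
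\[
\Ent(\phi)-\Ent(m)\ge\limsup_{\lambda\to0}\frac{\Ent(m_\lambda)-\Ent(m)}\lambda\ge(s,\sT-q)_m.
\]

(b) The maps $e^{\lambda\Omega}\sT$ are competitors with the same entropy as $\sT$. Hence $(\xi,\Omega\sT)_m=0$. Insert $\sT=q+\ell Bq-\ell\xi$.

(c) Let $p=p(q)$ be the point of $\overline\cC_n$ nearest to $Aq$, and put $\xi^\flat=(Aq-p)/\ell$. By convexity, $(Aq-p)\cdot(p-q')\ge0$ for all $q'\in\overline\cC_n$. Taking $q'=q$ gives the first two properties. Taking $q'=\sT(q)$ gives
\begin{equation}\label{pyth}
|Aq-\sT|^2\ge|Aq-p|^2+|p-\sT|^2.
\end{equation}

We compare $\sT$ with the coupling which sends $q$ to $q'=(1-2\ell)p+\ell y$, where $y$ is uniformly distributed in a fixed ball contained in $\cC_1$. The resulting density $\phi'$ is supported in $(1-\ell)\overline\cC_n$ and bounded by $C\rho\ell^{-3N}$. By \eqref{U1},
\[
\Ent(\phi')\le\rho\log\rho+C\rho\log(1/\ell).
\]
On the other hand, $\Ent(\phi)\ge\rho\log\rho$ by Jensen's inequality. Moreover, $|Aq-q'|^2\le|Aq-p|^2+C\ell$. Minimality and \eqref{pyth} now yield $\|p-\sT\|_m^2\lesssim\ell\log(1/\ell)$. Since $\xi-\xi^\flat=(p-\sT)/\ell$, the claim follows.
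\end{proof}

\subsection{The implicit step for the coupled system}
Let $\ell\le4^{-4}$ and $\Lambda=\ell^{-3/4}$. Fix a smooth, concave, nondecreasing function $\vartheta\le2$ on $[0,\infty)$ with $\vartheta(r)=r$ on $[0,1]$. We truncate symmetric matrices by
\[
\beta(G)=\Lambda\,\vartheta\big(|G|/\Lambda\big)\frac G{|G|}.
\]
Then $\beta(G)=G$ for $|G|\le\Lambda$, and $\ell|\beta|\le2\ell^{1/4}\le\frac12$. The derivative $\beta'(G)$ is self-adjoint with norm at most $1$, and $\beta'(G)G$ is a nonnegative multiple of $\beta(G)$. We define
\begin{equation}\label{S}
S(t)=\max_{Z\in\cV_n}\Big\{\int_{\T}j\big(\psi(t,x,\cdot),\beta(JZ(x))\big)\dd x-\frac\ell2\|Z-F(t)\|_2^2\Big\},\qquad Y=\frac{2S}\ell+C_0.
\end{equation}
For $t>0$ the maximum is attained, since the integral is bounded and continuous in $Z$. Fix a maximiser $Z$ and put $G=JZ$ and $B=\beta(G)$. Let $\phi$, $\sT$, $\xi$ and $\xi^\flat$ be the objects of the previous subsection for each $x$, and let
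\[
\sigma=\tau[\xi],\qquad\hs=\beta'(G)\sigma.
\]

\begin{lemma}\label{lem:static}
There are $\alpha\in(0,\frac18]$ and $\ell_0>0$, both $\gtrsim1$, such that for $\ell\le\ell_0$ and $\eta=\ell^\alpha$,
\begin{gather}
Z=F-PJ\hs,\qquad G=E-K\hs,\label{EL}\\
\|\xi\|_\psi+\|Z\|_2+\|\hs\|_2\lesssim\cD^{1/2},\qquad\|\hs\|_\infty\lesssim\Lambda,\qquad\|B-G\|_2+\|\hs-\sigma\|_2\lesssim\eta\cD^{1/2},\label{bounds}\\
0\le Y\le(1+C\eta)\cD,\qquad\cQ(\xi)\le Y+C\eta\cD.\label{YD}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the optimality condition.} If we keep $\sT$ fixed, $Z$ also maximises the smooth function
\[
Z\mapsto-\frac1{2\ell}\|q+\ell\beta(JZ)q-\sT\|_\psi^2-\frac\ell2\|Z-F\|_2^2
\]
on $\cV_n$. Differentiating gives \eqref{EL}. Put $\Xi=\|\xi\|_\psi+1$. Then $\|\hs\|_2+\|Z\|_2+\|G\|_2\lesssim\Xi$. By Lemma \ref{lem:step}(c), for every $x$,
\begin{equation}\label{xipoint}
|\hs|\le|\sigma|\lesssim\Big(\int\psi|\xi|^2\dd q\Big)^{1/2}\lesssim|B|+\ell^{-5/8}\lesssim\Lambda.
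\end{equation}

\emph{Step 2: higher integrability.} Write $\hs=y+r$ with $y=\beta'(G)\tau[\xi^\flat]$. Lemma \ref{lem:step}(c) gives
\[
|y|\lesssim|G|,\qquad y:G\ge0,\qquad|r|\lesssim\ell^{-5/8},\qquad\|r\|_2\le\|\hs\|_2+\|y\|_2\lesssim\Xi.
\]
For each $x$ we define a linear map on symmetric matrices by
\[
\mathcal A=\frac{y\otimes G-G\otimes y}{|G|^2}+\frac{y:G}{|G|^4}\,G\otimes G,
\]
with $\mathcal A=0$ where $G=0$. It satisfies $\mathcal AG=y$ and $|\mathcal A|\lesssim1$, and its symmetric part is nonnegative. By \eqref{EL},
\[
\mathcal LZ=F-PJr,\qquad\text{where }\mathcal L=1+PJ\mathcal AJP.
\]
The operator $\mathcal L$ has norm at most some $C_1\ge2$ on $L^2$ and on $L^4$, and $\ip{\mathcal LZ'}{Z'}\ge\|Z'\|_2^2$ for all $Z'$. For $\lambda=C_1^{-2}$, the norm of $1-\lambda\mathcal L$ on $L^2$ is thus at most $1-\lambda/2$. By the Riesz--Thorin theorem there is $p\in(2,4]$, depending only on $C_1$, such that its norm on $L^p$ is at most $1-\lambda/4$. Hence $\|Z\|_p\lesssim\|F\|_p+\|r\|_p$, and so
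\[
\|G\|_p^p\lesssim1+\|r\|_\infty^{p-2}\|r\|_2^2\lesssim\ell^{-5(p-2)/8}\,\Xi^2.
\]
Let $\alpha=(p-2)/16$ and $\Sigma=\{|G|>\Lambda\}$. Then
\[
\int_\Sigma|G|^2\dd x\le\Lambda^{2-p}\|G\|_p^p\lesssim\eta^2\Xi^2.
\]
Outside $\Sigma$ we have $B=G$ and $\hs=\sigma$. On $\Sigma$ we have $|B|+|\sigma|\lesssim|G|$ by \eqref{xipoint}. Therefore
\begin{equation}\label{trunc}
\|B-G\|_2+\|\hs-\sigma\|_2\lesssim\eta\,\Xi.
\end{equation}

\emph{Step 3: comparison with the dissipation.} From now on $\Ent$ includes integration in $x$. Lemma \ref{lem:step}(a) gives
\begin{equation}\label{sandwich}
\|\xi\|_\psi^2-\ip\sigma B\le\ell^{-1}\big(\Ent(\psi)-\Ent(\phi)\big)\le(s,\xi)_\psi-\ip\tau B.
\end{equation}
By \eqref{EL} and \eqref{trunc},
\begin{equation}\label{sigmaB}
\ip\sigma B=\ip\sigma E-\ip\sigma{K\sigma}+O(\eta\Xi^2),\qquad\|Z-F\|_2^2=\ip\sigma{K\sigma}+O(\eta\Xi^2).
\end{equation}
So \eqref{sandwich} implies $\Xi^2\lesssim\cD^{1/2}\Xi+\eta\Xi^2$. For small $\ell$ we get $\Xi\lesssim\cD^{1/2}$, which completes the proof of \eqref{bounds}.

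By definition,
\[
Y=2\ell^{-1}\big(\Ent(\psi)-\Ent(\phi)\big)-\|\xi\|_\psi^2-\|Z-F\|_2^2+C_0.
\]
The first inequality in \eqref{sandwich} and \eqref{sigmaB} give $Y\ge\cQ(\xi)-C\eta\cD$. The second inequality and $G=E+J(Z-F)$ give
\begin{align*}
Y&\le\big(2(s,\xi)_\psi-\|\xi\|_\psi^2\big)-\big(2\ip{PJ\tau}{Z-F}+\|Z-F\|_2^2\big)-2\ip\tau E+C_0+C\eta\cD\\
&\le\|s\|_\psi^2+\|PJ\tau\|_2^2-2\ip\tau E+C_0+C\eta\cD=(1+C\eta)\cD.
\end{align*}
Finally, the choice $Z=0$, $\phi=\psi$ in \eqref{S} and \eqref{j} shows that $Y\ge C_0-\|F\|_2^2\ge0$.
\end{proof}

\subsection{Evolution in time}

\begin{lemma}\label{lem:evolution}
For $\ell\le\ell_0$ and $0<t_1<t_2$,
\begin{equation}\label{evolution}
\ell\big(Y(t_2)-Y(t_1)\big)+\int_{t_1}^{t_2}\big(\cD^{1/2}-Y^{1/2}\big)_+^2\dd t\le C\eta\int_{t_1}^{t_2}\cD\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in[t_1,t_2]$ and $0<h<\min\{1,t_1/2\}$. We take the optimisers $Z,B,\phi,\sT,\xi$ at time $t$ and construct from them competitors at time $t-h$. The constants in $O_*(\cdot)$ may depend on $n$, $\ell$, $t_1$, $t_2$ and the solution, but not on $t$ or $h$. By \eqref{bounds} and since $\cV_n$ has finite dimension, all derivatives of $B$ are $O_*(1)$.

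\emph{Step 1: a random flow.} Let $\gamma_r$, $r\in[t-h,t]$, be $\sqrt{2\eps}$ times a Brownian motion in $\R^3$ with $\gamma_{t-h}=0$. For each sample $\omega$ we solve
\[
X_r=x+\int_{t-h}^ru(r',X_{r'})\dd r'+\gamma_r,\qquad Q_r=q+\int_{t-h}^rv(r',X_{r'},Q_{r'})\dd r'.
\]
The map $x\mapsto X_r$ is a volume preserving diffeomorphism of $\T$. As $v$ is smooth and tangent to $\partial\cC_n$, the map $q\mapsto Q_r$ is a diffeomorphism of $\overline\cC_n$.

Let $\psi_r^\omega$ be the image of $\psi(t-h)$ under $(X_r,Q_r)$. By It\^o's formula, $\mathbb E\psi_r^\omega$ solves the first equation of \eqref{reg}, regarded as a linear equation with given smooth $u$ and $v$. By uniqueness, $\mathbb E\psi^\omega_r=\psi(r)$. Liouville's formula gives
\[
\Ent(\psi_t^\omega)-\Ent(\psi(t-h))=\int_{t-h}^t\iint\psi_r^\omega\,(v\cdot\nabla U-\Div_qv)\dd q\dd x\dd r.
\]
Taking expectations and integrating by parts in $q$, we find
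\begin{equation}\label{entflow}
\mathbb E\Ent(\psi_t^\omega)-\Ent(\psi(t-h))=h\,(s,v)_\psi+O_*(h^2),
\end{equation}
where quantities without a time argument are evaluated at $t$.

\emph{Step 2: the competitors.} Let $\phi^\omega(x,\cdot)=\sT(x,\cdot)_\#\psi_t^\omega(x,\cdot)$. Since $\sT(x,\cdot)$ is essentially injective, $(\phi^\omega/\phi)\circ\sT=\psi_t^\omega/\psi$. Hence
\[
\Ent(\psi_t^\omega)-\Ent(\phi^\omega)=\iint\psi_t^\omega\big(\log(\psi/M)-\log(\phi/M)\circ\sT\big)\dd q\dd x.
\]
The right-hand side is linear in $\psi_t^\omega$, so its expectation is $\Ent(\psi)-\Ent(\phi)$. Therefore
\begin{equation}\label{St}
S(t)=\mathbb E\Big[\Ent(\psi_t^\omega)-\Ent(\phi^\omega)-\frac1{2\ell}\iint\psi(t-h)\,|\ell\xi(X_t,Q_t)|^2\Big]-\frac\ell2\|Z-F(t)\|_2^2.
\end{equation}

At time $t-h$ we use, for each $\omega$, the translate $Z(\cdot+\gamma_t)\in\cV_n$ in \eqref{S}. At the position $x$ we use in \eqref{j} the density $\phi^\omega(X_t(x),\cdot)$, coupled to $\psi(t-h,x,\cdot)$ by $q\mapsto\sT(X_t,Q_t)$. As $X_t$ preserves volume, this gives
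\begin{equation}\label{Sth}
\begin{aligned}
S(t-h)\ge{}&\Ent(\psi(t-h))-\Ent(\phi^\omega)-\frac\ell2\|Z(\cdot+\gamma_t)-F(t-h)\|_2^2\\
&-\frac1{2\ell}\iint\psi(t-h)\,\big|q+\ell B(x+\gamma_t)q-\sT(X_t,Q_t)\big|^2.
\end{aligned}
\end{equation}
With $A=\mathbb I+\ell B$, the equations for $X$ and $Q$ show that
\[
q+\ell B(x+\gamma_t)q-\sT(X_t,Q_t)=\big(\ell\xi-hAv-h\ell(u\cdot\nabla B)q\big)(X_t,Q_t)+O_*\big(h^2+h\sup_r|\gamma_r|\big).
\]
Here $\ell\xi$ is bounded, and the function in brackets is merely evaluated at $(X_t,Q_t)$, so no regularity of $\xi$ is needed. By \eqref{force} and \eqref{bounds},
\begin{align*}
\mathbb E\|Z(\cdot+\gamma_t)-F(t-h)\|_2^2-\|Z-F(t)\|_2^2&=2\ip Z{F(t)-e^{\eps h\Delta}F(t-h)}\\
&\quad+\|F(t-h)\|_2^2-\|F(t)\|_2^2\le Ch\cD.
\end{align*}
We subtract the expectation of \eqref{Sth} from \eqref{St}. Using \eqref{entflow} and $\mathbb E\psi_t^\omega=\psi$, we obtain
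\begin{equation}\label{increment}
\frac{S(t)-S(t-h)}h\le(s-\xi,v)_\psi-\ell(\xi,Bv)_\psi-\ell\ip\sigma{u\cdot\nabla B}+C\ell\cD+O_*(h^{1/2}).
\end{equation}

\emph{Step 3: the cubic terms.} Note that $\ell\Lambda=\ell^{1/4}\le\eta$. By \eqref{Dequiv} and \eqref{bounds},
\[
\ell|(\xi,Bv)_\psi|\lesssim\ell\Lambda\cD\le\eta\cD.
\]
The chain rule and \eqref{EL} give $\ip\sigma{u\cdot\nabla B}=\ip\hs{u\cdot\nabla E}-\ip\hs{u\cdot\nabla K\hs}$. By Lemma \ref{lem:comm} and $\|\hs\|_4^2\le\|\hs\|_\infty\|\hs\|_2$,
\[
\ell|\ip\sigma{u\cdot\nabla B}|\lesssim\ell\|\hs\|_2\|u\|_6\|\nabla E\|_3+\ell\|\nabla u\|_2\|\hs\|_\infty\|\hs\|_2\lesssim\eta\cD.
\]
Recall that $v=Dq+\Omega q-s$ and $(s,\Omega q)_\psi=0$. By Lemma \ref{lem:step}(b),
\[
|(s-\xi,\Omega q)_\psi|\lesssim\ell\Lambda\|\xi\|_\psi\|\nabla u\|_2\lesssim\eta\cD.
\]

\emph{Step 4: the main term.} It remains to estimate
\[
(s-\xi,Dq-s)_\psi=\ip{\tau-\sigma}{D-B}-\|s-\xi\|_\psi^2-(s-\xi,\xi-Bq)_\psi.
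\]
The last scalar product is nonnegative by Lemma \ref{lem:step}(a). By \eqref{reg}, \eqref{EL} and \eqref{bounds}, $D-B$ differs from $-K(\tau-\sigma)$ by $O(\eta\cD^{1/2})$ in $L^2$. Hence
\[
(s-\xi,Dq-s)_\psi\le-\cQ_0(s-\xi)+C\eta\cD.
\]
Completing the square in $\cQ\geq0$ shows that $\cQ^{1/2}$ is $1$-Lipschitz with respect to the norm $\cQ_0^{1/2}$. Together with \eqref{YD}, this gives
\[
\cQ_0(s-\xi)\ge\big(\cD^{1/2}-\cQ(\xi)^{1/2}\big)^2\ge\tfrac12\big(\cD^{1/2}-Y^{1/2}\big)_+^2-C\eta\cD.
\]
Inserting these estimates into \eqref{increment}, we arrive at
\[
\ell\,\frac{Y(t)-Y(t-h)}h\le-\big(\cD^{1/2}-Y^{1/2}\big)_+^2(t)+C\eta\cD(t)+O_*(h^{1/2}).
\]
In particular, $Y$ is the sum of a linear and a nonincreasing function on $[t_1,t_2]$. So it is differentiable almost everywhere, and $Y(t_2)-Y(t_1)\le\int_{t_1}^{t_2}Y'\dd t$. Letting $h\to0$ proves \eqref{evolution}.
\end{proof}

\subsection{Iteration over time scales}
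\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $h_0\le\ell_0$. Put $h_k=2^{-k}h$ and $I_k=[t-h_k,t-h_{k+1}]$ for $k\ge0$, and let $d_k$ be the mean of $\cD$ over $I_k$. For fixed $k$ we choose
\[
\theta=h_k^{\alpha/2},\qquad\ell=\theta h_k.
\]
Then $\eta=\ell^\alpha\le\theta^2$, and so $\eta h_k/\ell\le\theta$.

Pick $r_0\in I_k$ with $\cD(r_0)\le d_k$. By \eqref{YD} and \eqref{evolution}, for all $r\in I_{k+1}$,
\[
Y(r)\le(1+C\eta)d_k+\frac{C\eta}\ell\int_{I_k\cup I_{k+1}}\cD\le d_k+C\theta(d_k+d_{k+1}).
\]
Now we apply \eqref{evolution} on $I_{k+1}$ and use $Y\ge0$. This gives
\[
\frac1{|I_{k+1}|}\int_{I_{k+1}}\big(\cD^{1/2}-Y^{1/2}\big)_+^2\le\frac{4\ell}{h_k}\sup_{I_{k+1}}Y+C\eta d_{k+1}\lesssim\theta(d_k+d_{k+1}).
\]
Since $\cD^{1/2}\le Y^{1/2}+(\cD^{1/2}-Y^{1/2})_+$, Minkowski's inequality yields
\[
d_{k+1}^{1/2}\le d_k^{1/2}+C\theta^{1/2}\big(d_k^{1/2}+d_{k+1}^{1/2}\big).
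\]
If $h_0$ is small, it follows that $d_{k+1}\le(1+Ch_k^{\alpha/4})d_k$. The product of these factors over all $k$ is $O(1)$, and $d_k\to\cD(t)$ by continuity. Thus $\cD(t)\lesssim d_0$, which is the claim.
\end{proof}

Taking $h=\frac12\min\{t,h_0\}$ and using \eqref{entropy}, we conclude that
\begin{equation}\label{Dbound}
\cD(t)\lesssim\frac{1+e^{-ct}\cH_0}{\min\{1,t\}}\qquad\text{for all }t>0.
\end{equation}

\section{Higher order estimates}\label{sec:higher}
In this section we make use of $\eps>0$. The field $w=Dq-s$ is a gradient in $q$, and it is tangent to $\partial\cC_n$ because $v$ and $\Omega q$ are. We put
\[
\fh(t,x)=\int\psi\big(|\nabla_qw|^2+w\cdot\nabla^2Uw\big)\dd q.
\]

\begin{proposition}\label{prop:higher}
For $t>0$ we have
\begin{align}
\cD'+\int_{\T}\fh\dd x+\frac\eps2\|\nabla D\|_2^2&\le C_\eps\cD^3,\label{second1}\\
\cI_x'+\eps\|\nabla_xz\|_\psi^2+\|\nabla_xs\|_\psi^2&\le C_\eps\|u\|_{W^{2,2}}^2.\label{second2}
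\end{align}
\end{proposition}

\begin{proof}
Integration by parts and \eqref{U1} give, for each $x$,
\[
\Big|\int\psi\,w\cdot s\dd q\Big|=\Big|\int\psi(w\cdot\nabla U-\Div_qw)\dd q\Big|\lesssim\fh^{1/2}.
\]
As $|w|^2=w\cdot Dq-w\cdot s$, it follows that
\begin{equation}\label{point}
|\tau|^2+\int\psi|w|^2\dd q\lesssim|D|^2+\fh^{1/2}.
\end{equation}

Next, $\cD'=\cI_q'-2\ip D{\partial_t\tau}-2\ip\tau{\partial_tE}$, and the last term is $O(\cD)$. The first two terms form the derivative, with $D$ held fixed, of
\[
\cI_q-2\ip D\tau=\|w\|_\psi^2-\|Dq\|_\psi^2.
\]
We compute the contribution of each term in
\[
\partial_t\psi=-\Div_q(\psi w)-\Omega q\cdot\nabla_q\psi-u\cdot\nabla_x\psi+\eps\Delta_x\psi.
\]

Put $\widetilde U=U-\frac12q\cdot Dq$, so that $\nabla_q\log\psi=-w-\nabla\widetilde U$. The first term changes $w$ at the rate $\nabla_q(\Div_qw-w\cdot\nabla\widetilde U-|w|^2)$. We use Bochner's formula $2w\cdot\nabla_q\Div_qw=\Delta_q|w|^2-2|\nabla_qw|^2$. It shows that $\int\psi|w|^2\dd q$ changes at the rate
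\[
\int_{\partial\cC_n}\psi\,\partial_{\mathbf n}|w|^2-2\int\psi\big(|\nabla_qw|^2+w\cdot\nabla^2\widetilde Uw\big)\dd q.
\]
The boundary term is nonpositive, since $\partial_{\mathbf n}|w|^2=-2w\cdot(\nabla\mathbf n)w$ for the tangent gradient field $w$ and $\cC_n$ is convex. Also, $\int\psi|Dq|^2\dd q$ changes at the rate $2\int\psi\,w\cdot D^2q\dd q$.

The second term is a rotation. It preserves $\cI_q$ and changes $\tau$ at the rate $\Omega\tau-\tau\Omega$. By \eqref{point} and Young's inequality, the first two terms contribute at most
\[
\int\Big(-2\fh+C|\nabla u|\,\fh^{1/2}+C|\nabla u|^2\fh^{1/4}+C|\nabla u|^3\Big)\dd x\le-\frac32\int\fh\dd x+C\|\nabla u\|_3^3+C.
\]

The third term preserves $\cI_q$. By \eqref{point} it contributes
\[
-2\ip{u\cdot\nabla D}\tau\lesssim\|\nabla D\|_2\big(\|u\|_6\|D\|_3+\|u\|_4\|\fh\|_1^{1/4}\big).
\]
Since $K^2\le K$, the fourth term contributes
\[
-2\eps\|\nabla_xs\|_\psi^2-2\eps\ip{\nabla\tau}{K\nabla\tau}-2\eps\ip{\Delta E}\tau\le-\eps\|\nabla D\|_2^2+C\cD.
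\]
Finally, $\|\nabla u\|_3^2\lesssim\|\nabla u\|_2\|\nabla D\|_2$ and $\|u\|_6\lesssim\cD^{1/2}$. Young's inequality now yields \eqref{second1}.

For \eqref{second2} we differentiate $\cI_x=\|z\|_\psi^2$. Using $\nabla_qz=\nabla_xs$ and $v\cdot\mathbf n=0$, we get
\[
\cI_x'+2\eps\|\nabla_xz\|_\psi^2=2(\nabla_xs,\nabla_xv)_\psi-2(z,(\nabla u)z)_\psi.
\]
The first term on the right is at most $-\|\nabla_xs\|_\psi^2+C\|\nabla^2u\|_2^2$. Integration by parts in $x$ gives $\iint\psi|z|^4=-\iint\psi\Div_x(|z|^2z)$, whence
\begin{equation}\label{z4}
\iint\psi|z|^4\dd q\dd x\lesssim\|\nabla_xz\|_\psi^2.
\end{equation}
So the second term is at most $C\|\nabla u\|_2\|\nabla_xz\|_\psi$, and \eqref{second2} follows.
\end{proof}

Let $t_0>0$. We integrate \eqref{second1} with the help of \eqref{Dbound}. Then we integrate \eqref{second2}, starting from a time at which $\cI_x$ is controlled by \eqref{entropy}. Since $\nabla_qs=D-\nabla_qw$, the result is
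\begin{equation}\label{strong}
\cD(t)+\cI_x(t)+\int_t^{t+1}\Big(\|u\|_{W^{2,2}}^2+\|\nabla^2_{x,q}\log\hp\|_\psi^2\Big)\dd r\le C(\eps,t_0,\cH_0)\qquad\text{for }t\ge t_0.
\end{equation}
Suppose that $\hp_0^{1/2}\in W^{1,2}_M$. Then $\cD(0)+\cI_x(0)$ is bounded uniformly in $n$, and both quantities are continuous at $t=0$ by Lemma \ref{lem:reg}. So \eqref{second1} bounds $\cD$ on an initial interval independent of $n$. Hence \eqref{strong} holds with $t_0=0$, with a constant depending also on this norm.

We record two consequences. First, $\partial_k\tau=\int\psi\,(z_ks+\partial_{x_k}s)\otimes q\dd q$. By H\"older's inequality and \eqref{z4},
\begin{equation}\label{gradtau}
\|\nabla\tau\|_{4/3}\lesssim\|s\|_\psi\|\nabla_xz\|_\psi^{1/2}+\|\nabla_xs\|_\psi.
\end{equation}
Second, let $\chi_0\in C_c^\infty(\cC_n)$ and $\nabla=\nabla_{x,q}$. The integration by parts leading to \eqref{z4} also gives
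\[
\iint\chi_0^4\hp\,|\nabla\log\hp|^4\lesssim\iint\chi_0^4\hp\,|\nabla^2\log\hp|^2+\iint\hp\,|\nabla\chi_0|^4.
\]
We have $\nabla^2\hp^{1/2}=\frac12\hp^{1/2}\big(\nabla^2\log\hp+\frac12\nabla\log\hp\otimes\nabla\log\hp\big)$. Therefore \eqref{strong} bounds $\hp^{1/2}$ in $L^2(t,t+1;W^{2,2}(\T\times\cC'))$ for each $\cC'\Subset\cC$ and all large $n$.

\section{The fully coupled system}\label{sec:limit}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We restore the index $n$, extend $\psi_n$ by zero and fix $T<\infty$. By \eqref{entropy}, $u_n$ is bounded in $L^2(0,T;W^{1,2})$. For $\cC'\Subset\cC$, the functions $\psi_n$ are bounded in $L^2(0,T;W^{1,1}(\T\times\cC'))$. The fluxes in \eqref{reg} are bounded in $L^2(0,T;L^1)$, since $\rho_n\lesssim1$. The entropy bound makes $\psi_n$ equi-integrable. By the Aubin--Lions lemma \cite{Sim} and a diagonal argument, a subsequence satisfies, for every $T$,
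\[
\psi_n\to\psi\ \text{ in }L^1((0,T)\times\T\times\cC),\qquad u_n\rightharpoonup u\ \text{ in }L^2(0,T;W^{1,2}).
\]
As $\rho_n$ is bounded, $\int|\psi_n-\psi|\dd q\to0$ in $L^2((0,T)\times\T)$. So we can pass to the limit in the terms containing $u_n\psi_n$ and $(\nabla u_n)q\,\psi_n$. In the diffusion terms, $M\nabla\hp_n=2\psi_n^{1/2}M^{1/2}\nabla\hp_n^{1/2}$ is the product of a strongly and a weakly convergent sequence in $L^2$. This proves the weak form of \eqref{fp}.

To identify the stress we use an inequality of Hardy type, compare \cite{Mas08,Mas13}. For each $x$,
\[
\int\psi_ns_n\cdot V\dd q=\int\psi_n(V\cdot\nabla U-\Div V)\dd q+\int_{\partial\cC_n}\psi_nV\cdot\mathbf n.
\]
Here $\mathbf n=\nabla U/|\nabla U|$, and $|\nabla U|\gtrsim n$ on $\partial\cC_n$ because $U\le\nabla U\cdot q$. By \eqref{U2} and Young's inequality,
\begin{equation}\label{hardy}
\int\psi_n|\nabla U|^2\dd q+n\int_{\partial\cC_n}\psi_n\lesssim\int\psi_n|s_n|^2\dd q+\rho_n.
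\end{equation}
Another integration by parts gives
\[
\tau_n=\Sq(\psi_n)-N\rho_n\mathbb I+\int_{\partial\cC_n}\psi_n\,\mathbf n\otimes q.
\]
By \eqref{hardy}, the last term tends to zero in $L^1((0,T)\times\T)$. The part of $\Sq(\psi_n)$ coming from $\{|\nabla U|>L\}$ is $O(1/L)$ in this space, with a constant independent of $n$. Hence
\[
\tau_n\to\tau:=\int M\nabla_q\hp\otimes q\dd q=\Sq(\psi)-N\rho\,\mathbb I
\]
in $L^1$ and weakly in $L^2$. Since $P(\rho\mathbb I)=0$, the last equation of \eqref{reg} becomes \eqref{stokesP}. Thus $(u,\psi)$ is a weak solution.

Part (a) follows from \eqref{Dbound} and \eqref{Dequiv} by lower semicontinuity. In the same way, \eqref{strong} and its two consequences give the bounds for $u$, $\hp^{1/2}$ and $\tau$ required in (b) and (c). The bounds for $\Sq(\psi)$ follow because $\|\nabla\rho\|_2^2\lesssim\cI_x$. Those for $\pi$ follow from $\Delta\pi=\Div g+\Div\Div\Sq(\psi)$.

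Finally, $\nabla^2\hp=2\hp^{1/2}\nabla^2\hp^{1/2}+2\nabla\hp^{1/2}\otimes\nabla\hp^{1/2}$ is locally integrable. So are the transport and drag terms, since $\int M|\nabla_{x,q}\hp|\dd q\in L^\infty_tL^2_x$. Hence $\partial_t\hp$ has the required integrability, and the equations hold almost everywhere.
\end{proof}

\subsection{Weak-strong uniqueness}
\begin{proof}[Proof of Proposition \ref{prop:unique}]
We use the relative entropy method. The right-hand side of the identity in \eqref{entropyid} equals $\ip{F}{F-PJ\tau_n}-\|F-PJ\tau_n\|_2^2$, and $F-PJ\tau_n\rightharpoonup D(u)$. By lower semicontinuity and \eqref{stokesP}, for a.a.\ $t$,
\begin{equation}\label{entineq}
\cH(t)+\int_0^t\big(\|s\|_\psi^2+\eps\|z\|_\psi^2\big)\dd r\le\cH_0+\int_0^t\ip\tau{\nabla u}\dd r.
\end{equation}
Let $\overline s$, $\overline z$ and $\overline\tau$ belong to $\overline\psi$. The first two fields are bounded. Testing the equation for $\psi$ with $\log(\overline\psi/M)$ gives
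\[
\frac{\mathrm d}{\mathrm dt}\iint\psi\log(\overline\psi/M)=\iint\psi\,\partial_t\log\overline\psi+(u-\eps z,\overline z)_\psi+((\nabla u)q-s,\overline s)_\psi.
\]
For a.a.\ $t$, the function $\psi/\overline\psi$ and its gradient belong to $L^2(\T;L^1_M)$. They can be approximated in this space by dilating in $q$ and mollifying, because $M(q)\le M(\lambda q)$ for $0<\lambda<1$. So $\psi/\overline\psi$ is admissible in the equation for $\overline\psi$, and
\[
\iint\psi\,\partial_t\log\overline\psi=(\overline u-\eps\overline z,z-\overline z)_\psi+((\nabla\overline u)q-\overline s,s-\overline s)_\psi.
\]
Put $\mathcal E=\iint\big(\psi\log(\psi/\overline\psi)-\psi+\overline\psi\big)$ and $e=u-\overline u$. We combine the last two identities with \eqref{entineq}, conservation of mass and $(\overline u,z)_\psi=(e,\overline z)_{\overline\psi}=0$. Dropping the terms $\|s-\overline s\|_\psi^2$ and $\eps\|z-\overline z\|_\psi^2$, we find
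\[
\mathcal E(t)\le\int_0^t\Big(\ip{\tau-\overline\tau}{\nabla e}-\iint(\psi-\overline\psi)\big((\nabla e)q\cdot\overline s+e\cdot\overline z\big)\Big)\dd r.
\]
By \eqref{stokesP}, the first term equals $-\|D(e)\|_2^2$. Both concentrations are bounded, so Pinsker's inequality at each $x$ gives $\|\int|\psi-\overline\psi|\dd q\|_2^2\le C'\mathcal E$. The second term is therefore at most $\|D(e)\|_2^2+C'\mathcal E$, where $C'$ depends on $\overline\psi$. Gr\"onwall's lemma yields $\mathcal E=0$. Hence $\psi=\overline\psi$, and then $u=\overline u$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{BE} D. Bakry, M. \'Emery, Diffusions hypercontractives, \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.
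\bibitem{BS} J. W. Barrett, E. S\"uli, Existence and equilibration of global weak solutions to kinetic models for dilute polymers I, \emph{Math. Models Methods Appl. Sci.} 21 (2011), 1211--1289.
\bibitem{BM1} D. Breit, P. R. Mensah, An incompressible polymer fluid interacting with a Koiter shell, \emph{J. Nonlinear Sci.} 31 (2021), arXiv:2009.14160.
\bibitem{BM2} D. Breit, P. R. Mensah, Existence of a local strong solution to the beam-polymeric fluid interaction system, arXiv:2308.04809.
\bibitem{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CC} E. A. Carlen, K. Craig, Contraction of the proximal map and generalized convexity of the Moreau--Yosida regularization in the 2-Wasserstein metric, \emph{Math. Mech. Complex Syst.} 1 (2013), 33--65.
\bibitem{Con} P. Constantin, Nonlinear Fokker--Planck Navier--Stokes systems, \emph{Commun. Math. Sci.} 3 (2005), 531--544.
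\bibitem{CK} P. Constantin, M. Kliegl, Note on global regularity for two-dimensional Oldroyd-B fluids with diffusive stress, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 725--740.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{Gig} N. Gigli, On the heat flow on metric measure spaces: existence, uniqueness and stability, \emph{Calc. Var. Partial Differential Equations} 39 (2010), 101--120.
\bibitem{Gro} K. Gr\"oger, A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations, \emph{Math. Ann.} 283 (1989), 679--687.
\bibitem{GS} A. Groisman, V. Steinberg, Elastic turbulence in a polymer solution flow, \emph{Nature} 405 (2000), 53--55.
\bibitem{Hen} D. Henry, \emph{Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. 840, Springer, 1981.
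\bibitem{JKO} R. Jordan, D. Kinderlehrer, F. Otto, The variational formulation of the Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998), 1--17.
\bibitem{JLLO} B. Jourdain, C. Le Bris, T. Leli\`evre, F. Otto, Long-time asymptotics of a multiscale model for polymeric fluid flows, \emph{Arch. Ration. Mech. Anal.} 181 (2006), 97--148.
\bibitem{La} J. La, On diffusive 2D Fokker--Planck--Navier--Stokes systems, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 1531--1588.
\bibitem{LR} Z. Lei, X. Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.
\bibitem{LZZ} F. Lin, P. Zhang, Z. Zhang, On the global existence of smooth solution to the 2-D FENE dumbbell model, \emph{Comm. Math. Phys.} 277 (2008), 531--553.
\bibitem{Mas08} N. Masmoudi, Well-posedness for the FENE dumbbell model of polymeric flows, \emph{Comm. Pure Appl. Math.} 61 (2008), 1685--1714.
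\bibitem{Mas13} N. Masmoudi, Global existence of weak solutions to the FENE dumbbell model of polymeric flows, \emph{Invent. Math.} 191 (2013), 427--500.
\bibitem{McC} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.
\bibitem{Mey} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.
\bibitem{OT} F. Otto, A. E. Tzavaras, Continuity of velocity gradients in suspensions of rod-like molecules, \emph{Comm. Math. Phys.} 277 (2008), 729--758.
\bibitem{Sim} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.
\bibitem{WZZ} Y. Wang, S. Zhang, Z. Zhang, Global well-posedness of strong solutions to the initial-boundary value problem for a two-dimensional stress-diffusive Oldroyd-B model in the creeping flow regime, arXiv:2608.25333.
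\bibitem{War} H. R. Warner, Kinetic theory and rheology of dilute suspensions of finitely extendible dumbbells, \emph{Ind. Eng. Chem. Fundam.} 11 (1972), 379--387.
\bibitem{ZZ} H. Zhang, P. Zhang, Local existence for the FENE-dumbbell model of polymeric fluids, \emph{Arch. Ration. Mech. Anal.} 181 (2006), 373--400.
\end{thebibliography}

\end{document}
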